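# HOD in the Lévy collapses of $M_n(x)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller and Sargsyan computed HOD in the extension of $M_n(x)$ by the Lévy collapse of its least inaccessible cardinal. We compute it for every inaccessible cardinal other than the $n$ Woodin cardinals, and for many successor cardinals. It is always an iterate of some $M_{m+1}$ with one branch adjoined. For $n\ge1$ it stabilizes: all sufficiently large collapses below the least Woodin cardinal have the same HOD.

## 1. Introduction

### Previous results

Let $x$ be a real of sufficiently high Turing degree. HOD is always computed without a predicate for the extender sequence.

* Woodin computed $\mathrm{HOD}^{L[x][G]}$ for the Lévy collapse of the least inaccessible [StW]. Schlutzenberg [S1] gives this analysis for all inaccessibles $\kappa$ of $L[x]$ and identifies the result with the $\kappa$-mantle. These models vary with $\kappa$, since $\kappa^+$ is their Woodin cardinal.
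* Müller and Sargsyan [MS] assumed $\boldsymbol\Pi^1_{n+2}$-determinacy and treated the **least** inaccessible of $M_n(x)$. They proved that $\mathrm{HOD}^{M_n(x)[G]}=M_n(\hat{\mathcal M}_\infty|\kappa_\infty,\Lambda)$, where $\Lambda$ is a partial iteration strategy, and that this model satisfies GCH.
* For the mice $M_{\rm sw}$ and $M_{\rm swsw}$, which have a strong cardinal above a Woodin cardinal, all sufficiently large collapses have the same HOD, namely the mantle [SaSc, SSS]. These theorems do not apply to $M_n(x)$, which has no strong cardinal.

For $n\geq1$, I know of no improvement of [MS]. Its proof uses that $\kappa$ is a limit of cutpoints. This fails for all sufficiently large $\kappa$ below the least Woodin cardinal.

### New results

An ordinal $\gamma$ is a *cutpoint* of a premouse if no $E$ on its sequence has $\mathrm{crit}(E)\le\gamma\le\mathrm{lh}(E)$. We call $\tau$ *${<}\kappa$-strong* if the extenders on the sequence with critical point $\tau$ have indices cofinal in $\kappa$.

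For regular uncountable $\kappa$, let $\mu(\kappa)$ be the least ${<}\kappa$-strong $\tau$ with $\tau^+<\kappa$. If there is none, let $\mu(\kappa)=\kappa$.

**Theorem 1.** Assume $\boldsymbol\Pi^1_{n+2}$-determinacy. Let $x\ge_T M_{n+1}^\#$ and $W=M_n(x)$. Let $\kappa$ be a regular uncountable non-Woodin cardinal of $W$, below its least Silver indiscernible. Put $\mu=\mu(\kappa)$, and suppose that $\kappa$ is inaccessible in $W$ or that $\mu<\kappa$.

Let $m$ be the number of Woodin cardinals of $W$ above $\kappa$. Let $G\subseteq\mathrm{Col}(\omega,{<}\kappa)$ be $W$-generic and $H=\mathrm{HOD}^{W[G]}$. Let $M_\infty$ be the direct limit of the iterates of $M_{m+1}$ coded by reals of $W[G{\restriction}\mu]$ (see §2), and let $\delta_\infty$ be its least Woodin cardinal. Then:

1. $H=\mathrm{HOD}^{W[G\restriction\mu]}$.
2. $H=M_\infty[b]$, where $b$ is the branch chosen by the canonical strategy through a single normal tree $\mathcal T\in M_\infty$ on $M_\infty$.
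3. $\delta_\infty=(\mu^+)^W$ and $V_{\delta_\infty}^H=V_{\delta_\infty}^{M_\infty}$.
4. $W$ is a generic extension of $H$ by a poset of size at most $\delta_\infty$.
5. $H$ satisfies GCH and has exactly $m+1$ Woodin cardinals: $\delta_\infty$ and those of $W$ above $\kappa$.

The situation of [MS] is the case of the least inaccessible, where $\mu=\kappa$ and $m=n$. There, (2) replaces $\Lambda$ by one branch and removes the outer application of $M_n$.

When $\mu<\kappa$, the direct generalization of [MS] is false. The least Woodin cardinal of HOD is then countable in $W[G]$, instead of being $\omega_2^{W[G]}$.

**Corollary 2.** Let $n\ge1$, let $\delta_0$ be the least Woodin cardinal of $W$, and let $\mu_0$ be its least ${<}\delta_0$-strong cardinal. Let $H$ be the model of Theorem 1 for $\kappa=\mu_0$. Then
$$\mathrm{HOD}^{W[g]}=H$$
for every $\eta\in[\mu_0,\delta_0)$ and every $W$-generic $g\subseteq\mathrm{Col}(\omega,\eta)$. Moreover, $H$ is the least ground of $W$ for forcing of size less than $\delta_0$.

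I do not treat Woodin $\kappa$, or successor $\kappa$ with $\mu(\kappa)=\kappa$. Nor do I settle the structure of $\mathrm{HOD}^{M_n(x)}$ itself, which is Question 2 of [MS].

The main new argument is in §5. Sections 3 and 4 adapt Jensen's stack [JSSS], its use for definability [S3], and Steel's thick hulls [St96]. Section 6 follows Woodin's direct limit method.

## 2. Standard facts

Premice are as in [St10], and $M\|\alpha$ is $M|\alpha$ without its top extender. Hulls are fully elementary. We write $L[a,b]$ for the least inner model containing $a$ and $b$, and $I^M$ for the Silver indiscernibles of $M$. Forcing below the least indiscernible does not change $I^M$.

Our hypothesis implies that $M_{n+1}^\#(z)$ exists and is $\omega_1$-iterable for every real $z$ [MSW]. Results stated under $(\omega_1+1)$-iterability may be applied inside a suitable $M_{n+1}(z)$. We freely use homogeneity, absorption and Solovay's factor lemma for the Lévy collapse.

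We also use *branch absoluteness*. Suppose a branch is the unique solution of a condition that is $\Sigma^1_1$ in codes for parameters from an inner model $Z$. Then it belongs to $Z$, and is uniformly definable there from those parameters.

Put $M^{(\alpha)}=M$ if $M|\alpha$ is passive, and $M^{(\alpha)}=\mathrm{Ult}(M\|\alpha,E^M_\alpha)$ otherwise.

**Fact A** [St10, Theorem 5.1]. An iterable premouse $M$ *satisfies condensation*: if $B\lhd M$, the map $\pi:\bar B\to B$ is elementary, $\pi\in M$, and $\mathrm{crit}(\pi)=\rho_\omega(\bar B)=\alpha$, then $\bar B\lhd M^{(\alpha)}$.

**Fact B** (a consequence of the initial segment condition). Let $E$ be on the $M$-sequence with critical point $\tau$. If $M|\mathrm{lh}(E)$ satisfies "$\rho$ is a cardinal greater than $\tau^+$", then $\tau$ is ${<}\rho$-strong in $M$.

**Fact C** (translation; see [ScSt, §1]). Let $\gamma$ be a cutpoint of a proper class premouse $N$, and let $h$ be $N$-generic for a poset definable over $N|\gamma$. Let $y$ be a real with $L[y]=L[N|\gamma,h]$ and $\gamma<\omega_1^{L[y]}$.

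Then $N[h]$ is the universe of a $y$-premouse $N_y$ whose extenders extend those of $N$ above $\gamma$. The premouse $N$ is recovered level by level in $N_y$ from $N|\gamma$. Trees on $N_y$ correspond to trees on $N$ above $\gamma$. If $N=M_k(a)$ and $\ell$ of its $k$ Woodin cardinals are at most $\gamma$, then $N_y=M_{k-\ell}(y)$.

**Fact D** (Martin and Steel; the proof of [St10, Theorem 6.10]). Let $b\ne c$ be cofinal branches of a normal tree $\mathcal T$, with last common node $\alpha$. Put $\delta=\delta(\mathcal T)$.

1. If neither branch drops, every ordinal in $\delta\cap\mathrm{ran}(i_b)\cap\mathrm{ran}(i_c)$ is below the critical points of $i_{\alpha b}$ and $i_{\alpha c}$.
2. Say that $E$ *coheres with* $A\subseteq\delta$ if $i_E(A\cap\mathrm{crit}(E))$ is defined and agrees with $A$ below $\nu(E)$. If all sufficiently late extenders on $b$ and $c$ cohere with $A$, then some $\tau<\delta$ is $A$-strong up to $\delta$ via extenders in $M(\mathcal T)$. This applies in particular when $A$ belongs to both branch models.

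Fix $m\le n$. An *iterate* is the last model $P$ of a countable nondropping stack on $M_{m+1}$, based on its least Woodin cardinal and following the canonical strategy. Let $\delta^P$ be the least Woodin cardinal of $P$. A real *codes* $P$ if it computes a code for $P|((\delta^P)^{+\omega})^P$. Write $P\le Q$ if $Q$ is a further iterate of $P$.

Let $u_k=\aleph_k^V$ and
$$\gamma_k^P=\sup\big(\delta^P\cap\mathrm{Hull}^{P|u_{k+1}}(\{u_1,\dots,u_k\})\big).$$

**Fact E** [StW, §3; Sa, §5; S2]. Each iterate $P$ equals $M_m(P|\delta^P)$ and is generated by $\delta^P\cup I^P$. The ordinals $\gamma_k^P$ are below $\delta^P$ and cofinal in it.

The iteration maps $i_{PQ}$ commute. Each is continuous at $\delta^P$, maps $I^P$ onto $I^Q$, and fixes every $u_k$. By the full normalization theorem of Schlutzenberg and Steel, $i_{PQ}$ is the embedding of a single normal tree from $P$ to $Q$.

**Fact F** [Sa, §5; MS, §3]. One formula defines over $M_m(y)$, for every real $y$ coding an iterate, an iterate $Q_y$ with these properties.

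1. $P\le Q_y$ for every iterate $P$ coded by $y$.
2. $\delta^{Q_y}\le\omega_3^{M_m(y)}$.
3. $M_m(y)$ is an extension of $Q_y$ by the $\delta^{Q_y}$-c.c. extender algebra, whose first $\omega$ generators give $y$.
4. Above $\delta^{Q_y}$, the extenders of $Q_y$ are the restrictions of those of $M_m(y)$.

This combines the pseudo-comparison, pseudo-genericity and $\mathcal P$-construction lemmas of those papers, as follows. In $M_m(y)$, simultaneously pseudo-compare all $m$-suitable, short tree iterable premice with codes recursive in $y$. A true iterate takes part, so the result is a true iterate. Move its least measurable past $\omega_2$, and then make $y$ and $M_m(y)|\omega_2$ generic. Finally take the $\mathcal P$-construction [Sa, Lemma 5.11].

## 3. Three fine structural lemmas

**Lemma 3.1.**

1. If $E$ is on the sequence of a mouse considered here and $\sigma$ is ${<}\mathrm{crit}(E)$-strong, then $\sigma$ is ${<}\mathrm{lh}(E)$-strong.
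2. In $W$, if $\kappa$ is inaccessible or $\mu(\kappa)<\kappa$, then $\mu(\kappa)$ is an inaccessible limit of cutpoints.

*Proof.* (1) In the ultrapower by $E$, there are extenders with critical point $\sigma$ indexed above the cardinal $\mathrm{lh}(E)$. Apply Fact B and coherence.

(2) Put $\mu=\mu(\kappa)$. If $\mu<\kappa$, then $\mu$ is measurable. So $\mu$ is inaccessible in either case. By (1) and minimality, no $\sigma<\mu$ is ${<}\mu$-strong.

By Fact B, for each $\sigma<\mu$ the indices of extenders with critical point $\sigma$ have a bound $f(\sigma)<\mu$. If $\alpha<\mu$ is a singular cardinal closed under $f$, then $\alpha^+$ is a cutpoint. ∎

**Lemma 3.2** (ZFC). Let $\theta$ be regular and uncountable. Let $A$ be a premouse of height $\theta^+$, with largest cardinal $\theta$, that satisfies condensation. Then $A$ is uniformly definable over $H_{\theta^+}$ from $A|\theta$.

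*Proof.* Consider sound premice $B\rhd A|\theta$ with $\rho_\omega(B)=\theta$. Let $B_\alpha$ be the collapse of the hull in $B$ of $\alpha\cup\{\theta\}$ and the standard parameters. Call $B$ *condensing* if $B_\alpha\lhd(A|\theta)^{(\alpha)}$ for club many $\alpha<\theta$. Cofinally many levels of $A$ are condensing.

Given condensing $B$ and $B'$, take $X\prec H_{\theta^+}$ containing them, with $\alpha=X\cap\theta$ in both clubs. The collapse of $X$ sends $B,B'$ to $B_\alpha,B'_\alpha$, one of which is an initial segment of the other. The same therefore holds of $B,B'$. So $A$ is the union of the condensing premice. ∎

**Lemma 3.3.** Work in $W$. If $\Omega$ is inaccessible and $C\subseteq\Omega^+$ is club, then $W|\Omega^+$ is the hull of $C\cap\mathrm{cof}(\Omega)$.

*Proof.* We use Jensen's $\diamondsuit$ argument. Let $S=(\Omega,\Omega^+)\cap\mathrm{cof}(\Omega)$, and define $f:S\to\Omega$ by recursion over $W|\Omega^+$. Given $\beta$, take the $W^{(\beta)}$-least pair $(\xi,D)$ such that $\xi<\Omega$, $D$ is club in $\beta$, and $f$ omits $\xi$ on $D\cap S$. Put $f(\beta)=\xi$, or $f(\beta)=0$ if there is no such pair.

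Suppose some fibre of $f$ is nonstationary, and let $(\xi,D)$ be the least pair witnessing this. Take $B\lhd W$ containing this pair and projecting to $\Omega^+$. Choose $\beta\in S$ such that the hull in $B$ of $\beta\cup\{D,\Omega^+\}$ and the standard parameters meets $\Omega^+$ in $\beta$.

By Fact A, the collapse of this hull is an initial segment of $W^{(\beta)}$. So $(\xi,D\cap\beta)$ is the pair chosen at $\beta$. Then $f(\beta)=\xi$ and $\beta\in D$, a contradiction.

Thus the hull of $C\cap S$ includes $\Omega$. It is also cofinal in $\Omega^+$, so it is all of $W|\Omega^+$. ∎

## 4. Recognizing mice in the extension

In §§4 and 5, let $W=M_m(x)$, with Woodin cardinals $\delta_0<\dots<\delta_{m-1}$, and put $\delta_{-1}=0$. Let $Z=W[G]$, where $G\subseteq\mathrm{Col}(\omega,{<}\kappa)$ is generic, $\kappa$ is regular and uncountable in $W$, and $\kappa<\delta_0$ if $m>0$.

Work in $Z$. A proper class premouse $A$ over a real $y$ is *$K$-like* if it satisfies condensation, has no extenders indexed at or above $\delta_{m-1}$, and satisfies the following for every $\ell<m$ and every Mahlo $\Omega\in(\delta_{\ell-1},\delta_\ell)$.

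* **(K1)** $(\alpha^+)^A=\alpha^+$ for all inaccessible $\alpha\le\Omega$.
* **(K2)** $A|\Omega^+$ is $(\Omega+1)$-iterable for normal trees whose extenders have lengths in $(\delta_{\ell-1},\Omega)$.
* **(K3)** For every club $C\subseteq\Omega^+$, the structure $A|\Omega^+$ is the hull of $C\cap\mathrm{cof}(\Omega)$.

Such an $A$ is determined by $y$ and its extender sequence, which is a set. So we can quantify over $K$-like premice in first-order fashion. For $m=0$ the only one over $y$ is $L[y]$.

**Lemma 4.1.** There is at most one $K$-like $y$-premouse.

*Proof.* Suppose $A,A'$ are $K$-like and agree below $\delta_{\ell-1}$. Fix a Mahlo $\Omega\in(\delta_{\ell-1},\delta_\ell)$. It suffices to show $A|\Omega^+=A'|\Omega^+$.

Compare these two structures, removing only disagreements below $\Omega$. This gives padded trees $\mathcal T,\mathcal U$ of length at most $\Omega+1$. Call a side *long* if its main branch drops or sends an ordinal below $\Omega$ to $\Omega$ or beyond. We first show that neither side is long, by the universality argument of [St96, §3].

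If the comparison stops before stage $\Omega$, a long side has an unsound last model of height below $\Omega$. Both sides must then drop and have the same last model. This is impossible, as in the comparison lemma.

Suppose the comparison lasts $\Omega$ stages and $\mathcal T$ is long. The usual reflection argument gives a club $D\subseteq[0,\Omega)_{\mathcal T}$ such that $\mathrm{crit}(i^{\mathcal T}_{\alpha\beta})=\alpha$ and $i^{\mathcal T}_{\alpha\beta}(\alpha)=\beta$ for $\alpha<\beta$ in $D\cup\{\Omega\}$. If $\mathcal U$ were also long, the termination proof for comparison would produce compatible extenders used on the two sides. So $\mathcal U$ is not long.

Choose an inaccessible limit point $\alpha$ of $D$ on $[0,\Omega)_{\mathcal U}$ such that $i^{\mathcal U}_{0\alpha}(\alpha)=\alpha$ and $i^{\mathcal U}_{\alpha\Omega}{\restriction}\alpha=\mathrm{id}$. By (K1), $M^{\mathcal U}_\alpha$ computes $\alpha^+$ correctly, and hence so does $M^{\mathcal U}_\Omega$.

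On the other side, $M^{\mathcal T}_\Omega$ has the same subsets of $\alpha$ as $M^{\mathcal T}_\alpha$. Each is the image of a subset of some $\beta\in D\cap\alpha$, so there are only $\alpha$ many. This contradicts the agreement of the last models below $\Omega$.

We therefore have elementary maps $i:A|\Omega^+\to R$ and $i':A'|\Omega^+\to R'$ fixing $\Omega$. Both targets have height $\Omega^+$, and $R|\Omega=R'|\Omega$. By Lemma 3.2, $R=R'$.

Let $C\subseteq(\Omega,\Omega^+)$ be the club of common closure points of $i$ and $i'$. Both maps are continuous at ordinals of cofinality $\Omega$, so they fix $C\cap\mathrm{cof}(\Omega)$ pointwise. By (K3) they have the same range. Hence their domains are equal. ∎

Write $K(y)$ for the $K$-like $y$-premouse, when it exists. This partial operation is definable in $Z$ without parameters.

**Lemma 4.2.** We have $K(x)=W$.

More generally, let $\gamma<\kappa$, and let $j:W\to N$ be the identity or an ultrapower map by an extender in $W|\kappa$ of length $\gamma+1$. Suppose $N$ is iterable in $V$ and $\gamma$ is a cutpoint of $N$. If $h,y\in Z$ are as in Fact C, then $K(y)=N_y$.

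*Proof.* We may assume $m>0$. Let $A$ be $W$ or $N_y$. Condensation follows from iterability. The map $j$ fixes every inaccessible of $Z$ and its successor. This gives (K1), and shows that the Woodin cardinals of $A$ are exactly the $\delta_\ell$, with no extenders indexed above the last.

For (K2), the relevant trees are above $\delta_{\ell-1}$, and $A|\Omega^+$ has no larger Woodin cardinal. So the true strategy is guided by $Q$-structures. By $m$-smallness, these are initial segments of $M^\#_{m-\ell-1}(M(\mathcal T))$. The model $Z$ has $m-\ell$ Woodin cardinals above $\Omega$, so it computes this operator on $V^Z_{\delta_\ell}$ by fully backgrounded constructions. Branch absoluteness puts the required part of the strategy in $Z$.

Every club subset of $\Omega^+$ in $Z$ contains a club in $W$. So Lemma 3.3 gives (K3) for $W$.

For $A=N_y$, let $X$ be the hull in (K3). We may assume that $C\in W$ and that its elements are closed under $j$. Since $y^\#\in A$, we have $\mathrm{HC}^{L[y]}\subseteq X$. In particular, $N|\gamma\in X$ and $\gamma+1\subseteq X$. By Fact C, $X$ is closed under the definable functions of $N|\Omega^+$.

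The map $j$ fixes $C\cap\mathrm{cof}(\Omega)$ pointwise, so Lemma 3.3 gives $j[W|\Omega^+]\subseteq X$. Every ordinal below $\Omega^+$ has the form $j(f)(a)$ with $f\in W|\Omega^+$ and $a\in[\gamma+1]^{<\omega}$. So $\Omega^+\subseteq X$, which proves (K3). ∎

## 5. Stabilization

Suppose $\mu=\mu(\kappa)<\kappa$. A *presentation* is a pair $(W',G')$ such that $W'=K(x')$ for some real $x'$, the filter $G'\subseteq\mathrm{Col}(\omega,{<}\kappa)$ is $W'$-generic, and $Z=W'[G']$.

We shall show that any two suitable presentations have internal ultrapowers with a common small generic extension. This will force them to agree about $\mathrm{Col}(\omega,{<}\mu)$.

Call $(\alpha,\gamma)$ a *reflection pair* for $W'$ if:

* $\alpha<\gamma<\kappa$;
* $W'|\gamma$ is passive and has largest cardinal $\alpha$;
* the cardinals of $W'|\gamma$ below $\alpha$ are cardinals of $W'$.

**Lemma 5.1.** Let $(W_0,G_0)$ and $(W_1,G_1)$ be presentations. For arbitrarily large $\alpha<\kappa$ there are a common reflection pair $(\alpha,\gamma)$ and a real $y$ such that $\gamma<\omega_1^{L[y]}$ and
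$$L[y]=L[W_0|\gamma,G_0{\restriction}\alpha]=L[W_1|\gamma,G_1{\restriction}\alpha].$$

*Proof.* Work in $Z$, where $\kappa=\omega_1$. For $i=0,1$, the set $\mathcal H=H_{\kappa^+}$ equals $(W_i|\kappa^+)[G_i]$. Let $p$ list both $W_i|\kappa$, both $G_i$, and any prescribed ordinal below $\kappa$. By Lemma 3.2, both $W_i|\kappa^+$ are definable over $\mathcal H$ from $p$.

Fix $k$ large enough that these definitions and equalities reflect to $\Sigma_k$-elementary substructures, along with the statement that cofinally many levels of each $W_i|\kappa^+$ project to $\kappa$. Let $C$ be the club of $\beta\in(\kappa,\kappa^+)$ such that
$$p\in\mathcal H_\beta:=(W_0\|\beta)[G_0]\prec_{\Sigma_k}\mathcal H.$$
Let $\beta$ be the supremum of the first $\omega$ elements of $C$. Then $C\cap\beta$ is definable over $\mathcal H_\beta$, so Replacement fails in $\mathcal H_\beta$.

The structure $\mathcal H_\beta$ has a wellorder definable from $p$. So the set $X$ of its elements definable from $p$ is an elementary substructure. Let $\bar X$ be the collapse of $X$, let $\alpha=X\cap\kappa$, and let $\gamma=\bar X\cap\mathrm{Ord}$.

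Apply condensation to the levels of $W_i$ in $X$ that project to $\kappa$. It shows that $W_i\|\beta$ collapses to $W_i^{(\alpha)}\|\gamma$. Hence
$$\bar X=(W_i^{(\alpha)}\|\gamma)[G_i{\restriction}\alpha].$$

Suppose $W_i|\alpha$ were active. Then $\alpha$ would be a successor cardinal of $W_i^{(\alpha)}$, and so uncountable in $W_i^{(\alpha)}[G_i{\restriction}\alpha]$. But this model contains $\bar X$, which is pointwise definable from one parameter and is therefore countable there. So $W_i|\alpha$ is passive, and $W_i^{(\alpha)}=W_i$.

If $W_i|\gamma$ were active, then $W_i\|\gamma$ would satisfy $\mathrm{ZFC}^-$, and so would its generic extension $\bar X$. Thus $W_i|\gamma$ is passive too. By elementarity, $(\alpha,\gamma)$ is a reflection pair for both models.

Let $y$ be the theory of $(\mathcal H_\beta,p)$. Then $L[y]=L(\bar X)$, and $\bar X$ is countable in $L[y]$. Both $W_i|\gamma$ are definable over $\bar X$ from a parameter, which gives the required equalities. ∎

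Call a presentation $(W',G')$ *good* if $\mu$ is inaccessible in $W'$ and the following holds for all sufficiently large $\alpha<\kappa$:

> Suppose $(\alpha,\gamma)$ is a reflection pair for $W'$, and $y$ is a real with $L[y]=L[W'|\gamma,G'{\restriction}\alpha]$ and $\gamma<\omega_1^{L[y]}$. Then there is an ultrapower map $j:W'\to N$, by an extender in $W'|\kappa$, such that $j(\mu)>\gamma$ and $K(y)$ exists and has universe $N[G'{\restriction}\alpha]$.

Goodness is definable in $Z$ from the ordinal $\mu$.

**Lemma 5.2.** The presentation $(W,G)$ is good.

*Proof.* Let $(\alpha,\gamma)$ be a reflection pair with $\alpha>(\mu^+)^W$. Let $E$ be the first extender on the $W$-sequence with critical point $\mu$ and index above $\gamma$. It is total, and $\mathrm{lh}(E)<\kappa$. Put $U=\mathrm{Ult}(W,E)$.

We claim that $\gamma$ is a cutpoint of $U$. Suppose $F$ is on the $U$-sequence and $\tau=\mathrm{crit}(F)\le\gamma\le\mathrm{lh}(F)$. Since $U|\gamma=W|\gamma$ is passive, $\mathrm{lh}(F)>\gamma$. The cutpoints of $W$ below $\mu$ are cutpoints of $U$, so $\tau\ge\mu$. As $\tau$ is a limit of cardinals of $W|\gamma$, we have $\tau\le\alpha$, and $\tau$ is a limit cardinal of $W$.

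If $\tau>\mu$, then $\mu$ is ${<}\tau$-strong by Fact B. By Lemma 3.1(1), it is ${<}\mathrm{lh}(F)$-strong in $U$. So whether or not $\tau=\mu$, some extender on the $U$-sequence has critical point $\mu$ and index above $\gamma$.

Now $\mathrm{lh}(E)$ is a cardinal of $U$. By Fact B, some such extender has index in $(\gamma,\mathrm{lh}(E))$. By coherence it lies on the $W$-sequence, contradicting the choice of $E$. This proves the claim.

Let $j:W\to N$ be the ultrapower by $E{\restriction}(\gamma+1)$. The factor map $N\to U$ is the identity on $\gamma+1$. Hence $N$ is iterable, $N|\gamma=W|\gamma$, the ordinal $\gamma$ is a cutpoint of $N$, and $j(\mu)>\gamma$. Apply Lemma 4.2 with $h=G{\restriction}\alpha$. ∎

**Theorem 5.3.** $\mathrm{HOD}^{W[G]}=\mathrm{HOD}^{W[G\restriction\mu]}$.

*Proof.* The inclusion $\subseteq$ holds because the tail of the collapse is homogeneous and ordinal definable.

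For the converse, let $(W_0,G_0)$ and $(W_1,G_1)$ be good. Lemma 5.1 and goodness give $\alpha,\gamma,y$ and ultrapower maps $j_i:W_i\to N_i$ with $j_i(\mu)>\gamma$, such that, as universes,
$$N_0[G_0{\restriction}\alpha]=K(y)=N_1[G_1{\restriction}\alpha].$$

We show that $j_0$ and $j_1$ agree on the ordinals. Let $c(\xi)$ be the $\xi$-th limit cardinal of $Z$ of cofinality $\kappa^+$. Each $j_i$ fixes $c(\xi)$, because $c(\xi)$ is a strong limit and the extender has size less than $\kappa$.

In any inner model, let $d(\lambda)$ be the order type of the set of limit cardinals below $\lambda$ with the same cofinality as $\lambda$. Then $d^{W_i}(c(\xi))=\xi$. Applying $j_i$, and using that $G_i{\restriction}\alpha$ is generic for a small poset, we get
$$j_i(\xi)=d^{N_i}(c(\xi))=d^{K(y)}(c(\xi)).$$
The right side does not depend on $i$. Call it $j(\xi)$.

Let $\varphi$ be a formula of set theory and $s$ a finite sequence of ordinals. The poset $\mathrm{Col}(\omega,{<}j(\mu))$ absorbs $\mathrm{Col}(\omega,{<}\alpha)$. So elementarity and homogeneity give
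$$W_i\models\ \Vdash_{\mathrm{Col}(\omega,<\mu)}\varphi(s)
\quad\Longleftrightarrow\quad
K(y)\models\ \Vdash_{\mathrm{Col}(\omega,<j(\mu))}\varphi(j(s)).$$
All good presentations therefore agree on the left-hand statement.

By Lemma 5.2, $W[G{\restriction}\mu]\models\varphi(s)$ if and only if every good presentation satisfies that statement. This condition is definable in $Z$ from $s$ and $\mu$. So every set of ordinals in $\mathrm{HOD}^{W[G\restriction\mu]}$ is ordinal definable in $Z$. ∎

## 6. Inaccessible limits of cutpoints

This section uses the following setting.

> **(S)** The real $x$ codes an iterate of $M_{m+1}$, and $W=M_m(x)$. The ordinal $\mu$ is an inaccessible limit of cutpoints of $W$, below all its Woodin cardinals and Silver indiscernibles. The model $Z$ is a $\mathrm{Col}(\omega,{<}\mu)$-extension of $W$, and $H=\mathrm{HOD}^Z$.

A *$\mu$-ground* is an inner model of which $Z$ is a $\mathrm{Col}(\omega,{<}\mu)$-extension. The defining formulas below are the same in every instance of (S) with the given $m$.

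**Lemma 6.1.** There is a proper filter $\mathcal F$ on $\mathbb R^Z$, definable in $Z$ without parameters, that contains every Turing cone and has the following property. For $\mathcal F$-almost all $y$, we have $K(y)=M_m(y)$, and this model is a translation of $W$ as in Fact C at a cutpoint below $\mu$.

*Proof.* Consider all $\mu$-grounds $W'=K(x')$ in which $\mu=\omega_1^Z$ is an inaccessible limit of cutpoints. Let $Y(W')$ be the set of reals $y$ arising as in Fact C from $W'$, a cutpoint below $\mu$, and some $h\in Z$. Let $\mathcal F$ be generated by these sets and the cones.

By Fact C and Lemma 4.2, every $y\in Y(W)$ has the stated property. It remains to show that $\mathcal F$ is proper.

Fix finitely many such $W_i=K(x_i)$, and a real $z$ computing all the $x_i$. Each $W_j$ is definable in $Z$ from $z$, so $W_j\subseteq W_i[z]$ by homogeneity. Thus $Z_0=W_i[z]$ does not depend on $i$. Write $Z_0=W_i[g_i]$, where $g_i$ is generic for a poset in $W_i|\mu$.

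In $Z_0$, choose a cardinal $\alpha<\mu$ of cofinality $\omega$ that lies above these posets and is a limit of cutpoints of every $W_i$. It is singular in each $W_i$, so $\eta=\alpha^{++}$ is a common cutpoint. Lemma 3.2, applied in $Z_0$ at $\alpha^+$, gives
$$L[W_i|\eta,g_i]=L(H_\eta^{Z_0})\quad\text{for every }i.$$
Take $h\in Z$ generic over $Z_0$ for $\mathrm{Col}(\omega,\eta)$, and $y\ge_Tz$ with $L[y]=L(H_\eta^{Z_0})[h]$. Then $y$ belongs to every $Y(W_i)$. ∎

Let $\mathcal I$ be the set of iterates coded by reals of $Z$. By Fact F it is directed. More precisely, given $P\in\mathcal I$, for almost all $y$ we have $P\le Q_y\in\mathcal I$. For almost all $y$, moreover, $Q_y$ is a $\mu$-ground, $I^{Q_y}=I^W$, and $\mu$ is an inaccessible limit of cutpoints of $Q_y$. Below we use only such $Q_y$.

Let $M_\infty$ be the direct limit of $\mathcal I$, with maps $i_{P\infty}$. Since $\mathcal I$ is countable in $V$, this is an iterate. Write $\gamma_k^\infty=\gamma_k^{M_\infty}$, and define
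$$\alpha^*=\min_{P\in\mathcal I}i_{P\infty}(\alpha).$$
Call $P$ *$\alpha$-stable* if it attains this minimum. Every $Q\ge P$ in $\mathcal I$ is then $\alpha$-stable too. So almost all $Q_y$ are stable for any given finite set of ordinals.

If $P\in\mathcal I$ and $I^P=I^W$, then $i_{PQ_y}$ fixes $I^W$ pointwise for almost all $y$. Hence
$$i_{P\infty}(c)=c^*\qquad(c\in I^W).\tag{1}$$
Also $u_k^*=u_k$. By applying $i_{P\infty}$ for a sufficiently stable $\mu$-ground $P$, we get, for finite sequences $s$ of ordinals,
$$Z\models\varphi(s)\quad\Longleftrightarrow\quad M_\infty\models\ \Vdash_{\mathrm{Col}(\omega,<\mu^*)}\varphi(s^*).\tag{2}$$

For iterates $P\le Q$, consider the normal tree from $P$ to $Q$. Call it *maximal* if the lengths of its extenders are cofinal in $\delta^Q$. Let $\mathcal T_{PQ}$ be this tree, with its last branch removed if it is maximal.

**Lemma 6.2.** In any inner model of ZFC including $P$ and $Q$, the tree $\mathcal T_{PQ}$ is uniformly definable from sufficiently long initial segments of $P$ and $Q$. The map $i_{PQ}{\restriction}\gamma_k^P$ is uniformly definable from $P|u_{k+1}$, $Q|u_{k+1}$ and $u_1,\dots,u_k$.

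*Proof.* The extenders are determined by least disagreement with $Q$. At a limit stage $\lambda$ with $\delta(\mathcal T{\restriction}\lambda)<\delta^Q$, take the $Q$-least set witnessing that $\delta(\mathcal T{\restriction}\lambda)$ is not Woodin. By Fact D(2), the true branch is the only one whose model contains this set. Branch absoluteness recovers it. If the tree is not maximal, this also recovers $i_{PQ}$.

If it is maximal, collapse $u_{k+1}$. By $\Sigma^1_1$-absoluteness, some nondropping cofinal branch sends $P|u_{k+1}$ to $Q|u_{k+1}$ and fixes $u_1,\dots,u_k$. The embedding of any such branch agrees with the true one on the hull defining $\gamma_k^P$. By Fact D(1), they agree on all of $\gamma_k^P$. ∎

**Lemma 6.3.** The map $*{\restriction}\gamma_k^\infty$ belongs to $M_\infty$, and is definable there from $\mu^*,u_1,\dots,u_{k+1}$. Also $\gamma_k^\infty<\omega_2^Z$.

*Proof.* Put $y\prec y'$ if $y\le_Ty'$ and $y'$ codes $Q_y$. For every sufficiently small $S\in\mathcal F$, the order $(S,\prec)$ is directed and indexes a cofinal subsystem of $\mathcal I$.

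By Lemma 6.2, $Z$ can form the direct limit of the ordinals $\gamma_k^{Q_y}$, for $y\in S$, under the iteration maps. This limit is $\gamma_k^\infty$. It has size at most $\omega_1$ in $Z$.

The limit maps do not depend on the choice of sufficiently small $S$. So for each $\mu$-ground $P\in\mathcal I$, the map
$$e_k^P=i_{P\infty}{\restriction}\gamma_k^P$$
is uniformly definable in $Z$ from $P|u_{k+1}$ and $u_1,\dots,u_k$. By homogeneity, it belongs to $P$ and is uniformly definable there from $\mu,u_1,\dots,u_{k+1}$.

Let $e_k$ be defined over $M_\infty$ by the same formula, using $\mu^*$. Given $\xi<\gamma_k^\infty$, choose $P=Q_y$ stable for $\mu$ and $\xi$, with $\xi=i_{P\infty}(\bar\xi)$. Then
$$e_k(\xi)=i_{P\infty}(e_k^P(\bar\xi))=i_{P\infty}(\xi)=\xi^*.\qquad∎$$

**Lemma 6.4.** The premouse $M_\infty$ and the map $*$ are definable in $Z$ without parameters. Moreover, $V_{\delta_\infty}^H=V_{\delta_\infty}^{M_\infty}$.

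*Proof.* By Fact E and (1), $M_\infty$ is generated by $\delta_\infty\cup\{c^*:c\in I^W\}$. Each $\xi<\delta_\infty$ equals $e_k^{-1}(\xi^*)$ for some $k$. So every element of $M_\infty$ is $\Sigma_1$-definable from finitely many elements of $\mathrm{ran}(*)$.

For $\Sigma_1$ formulas $\varphi$, we have $M_\infty\models\varphi(s^*)$ if and only if $Q_y\models\varphi(s)$ for $\mathcal F$-almost all $y$. This relation is definable in $Z$. Collapsing its term model yields $M_\infty$ and $*$. In particular, $M_\infty\subseteq H$.

By (2) and Lemma 6.3, every bounded subset of $\delta_\infty$ in $H$ belongs to $M_\infty$. Since $\delta_\infty$ is inaccessible in $M_\infty$, the last assertion follows by induction on rank. ∎

**Lemma 6.5.** $\delta_\infty=(\mu^+)^W=\omega_2^Z$.

*Proof.* Lemma 6.3 gives $\le$. For the converse, fix $\alpha\in[\mu,(\mu^+)^W)$.

Define a partial function $F$ in $Z$ as follows. If $z$ codes a real $x'$ and a countable ordinal $\nu$, let $F(\alpha,z)$ be the value at $\nu$ of the $K(x')$-least surjection from $\omega_1^Z$ onto $\alpha$. Taking $x'=x$ shows that every $\beta<\alpha$ is a value.

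For $P=Q_y$, let $X^P$ consist of those $\beta<\alpha$ for which there are a Turing functional $\Phi$ and a condition in the extender algebra forcing
$$\Vdash_{\mathrm{Col}(\omega,<\mu)}F(\alpha,\Phi^{\dot y})=\beta.$$
Here $\dot y$ names the real given by the first $\omega$ generators. By the chain condition, $X^P$ has order type less than $\delta^P$. Each $\beta<\alpha$ belongs to $X^{Q_y}$ for almost all $y$.

The set defined in the same way over $M_\infty$ from $\alpha^*$ and $\mu^*$ therefore has order type less than $\delta_\infty$, and contains $\beta^*$ for every $\beta<\alpha$. So $\alpha<\delta_\infty$. ∎

For $P=Q_y$, the map $i_{P\infty}{\restriction}\delta^P$ is cofinal in $\omega_2^Z$, so it is not in $Z$. Thus $\mathcal T_{PM_\infty}$ is maximal, and its true branch is not in $Z$.

**Lemma 6.6.** $H=M_\infty[b]$, where $b$ is the true branch through a maximal tree $\mathcal T\in M_\infty$ on $M_\infty$.

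*Proof.* Let $Z'$ be a $\mathrm{Col}(\omega,{<}\mu^*)$-extension of $M_\infty$. By Fact C, an intermediate extension has the form $M_m(x')$, where $x'$ codes $M_\infty$. So $x',\mu^*,Z'$ form another instance of (S).

The model $M_\infty$ belongs to the directed system of $Z'$, is a $\mu^*$-ground of $Z'$, and has the same indiscernibles as $M_m(x')$. Let $M'$ be the limit of that system, let $*'$ be its star map, and let $\pi:M_\infty\to M'$ be the iteration map. We claim that $\pi$ agrees with $*$ on the ordinals.

The proof of Lemma 6.3, applied in $Z'$, gives $\pi{\restriction}\gamma_k^\infty=e_k$. So the claim holds below $\delta_\infty$.

By Lemma 6.4, each $P=Q_y$ defines $M_\infty$ and $*$ from $\mu$, in the same way that $M_\infty$ defines $M'$ and $*'$ from $\mu^*$. Applying $i_{P\infty}$ for sufficiently stable $P$ gives $(c^*)^{*'}=c^{**}$. For $c\in I^W$, equation (1) in $Z'$ now gives $\pi(c^*)=c^{**}$.

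Write an arbitrary ordinal as $\beta=t^{M_\infty}(\xi,\vec c^{\,*})$, where $t$ is a Skolem term, $\xi<\delta_\infty$, and $\vec c$ is from $I^W$. This equation is a statement of $P=Q_y$. If $P$ is stable for $\mu,\beta,\xi$ and $\vec c^{\,*}$, applying $i_{P\infty}$ gives
$$\beta^*=t^{M'}(\xi^*,\vec c^{\,**})=\pi(\beta).$$
This proves the claim.

Let $\mathcal T=\mathcal T_{M_\infty M'}$. By Lemma 6.2 it belongs to $M_\infty$, and it is the image of $\mathcal T_{PM_\infty}$ for $\mu$-stable $P=Q_y$. So it is maximal. Let $b$ be its true branch, so that $i_b=\pi$.

The model $M_\infty[b]$ defines $*$. By (2), it contains every set of ordinals in $H$.

Conversely, by Fact D(1), $b$ is the unique nondropping cofinal branch whose embedding extends $*{\restriction}\delta_\infty$. Lemma 6.4 and branch absoluteness give $b\in H$. ∎

The next proof adapts an argument that I know from Schlutzenberg's work on the models $L[M_\infty,*]$; compare [SaSc].

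**Lemma 6.7.** $\delta_\infty$ is Woodin in $H$.

*Proof.* It is regular by Lemma 6.5. Let $A\subseteq\delta_\infty$ be definable in $Z$ from a finite sequence $s$ of ordinals. Choose $P=Q_y$ stable for $s$ and $\mu$.

By (2) and Lemma 6.3, each $A\cap\gamma_k^\infty$ is definable in $M_\infty$ from $s^*,\mu^*,u_1,\dots,u_{k+1}$. So it belongs to $\mathrm{ran}(i_{P\infty})$.

Let $c$ be the true branch through $\mathcal T_{PM_\infty}$, and let $E$ be used along $c$. Take $k$ with $\gamma_k^\infty>\mathrm{lh}(E)$. The preimage of $A\cap\gamma_k^\infty$ just before $E$ is applied agrees with $A$ below $\mathrm{crit}(E)$. The preimage just after agrees with $A$ below $\nu(E)$. So $E$ coheres with $A$.

If $c$ were the only cofinal branch all of whose extenders cohere with $A$, branch absoluteness would put $c$ in $Z$. So there is a second such branch. By Fact D(2), some $\tau<\delta_\infty$ is $A$-strong up to $\delta_\infty$ via extenders in $M_\infty|\delta_\infty$. By Lemma 6.4, these extenders witness the same property in $H$. ∎

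**Lemma 6.8.** $W$ is a generic extension of $H$ by a poset of size at most $\delta_\infty$. The model $H$ satisfies GCH. Its Woodin cardinals are $\delta_\infty$ and those of $W$.

*Proof.* Since $W=K(x)$, homogeneity gives $W=\mathrm{HOD}^Z_x$. By Vopěnka's theorem, $W$ is a generic extension of $H$ by a copy $\mathbb V\in H$ of the algebra of $\mathrm{OD}^Z$ sets of reals.

By CH in $Z$, the algebra $\mathbb V$ is $\delta_\infty$-c.c. in $H$. So $H$, $W$ and $Z$ have the same cardinals from $\delta_\infty$ on. As $Z$ satisfies GCH, it follows that $|\mathbb V|^H\le\delta_\infty$, and that GCH holds in $H$ from $\delta_\infty$ on. Below $\delta_\infty$ it holds by Lemma 6.4.

By Lemmas 6.4 and 6.7, $\delta_\infty$ is the least Woodin cardinal of $H$. Above $\delta_\infty$, the models $H$ and $W$ have the same Woodin cardinals, because small forcing neither creates nor destroys them [HW]. ∎

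## 7. Proofs of the main results

*Proof of Theorem 1.* The real $x$ codes $M_{m+1}$. Suppose first that $W$ has no Woodin cardinal below $\kappa$. Part (1) is trivial if $\mu=\kappa$, and is Theorem 5.3 otherwise. By Lemma 3.1, setting (S) holds for $W[G{\restriction}\mu]$. Lemmas 6.4–6.8 give (2)–(5).

Otherwise, let $\lambda$ be the largest Woodin cardinal of $W$ below $\kappa$. It is a cutpoint, so $\lambda<\mu$. By Fact C, $W[G{\restriction}(\lambda+1)]$ is the universe of $W_1=M_m(x_1)$ for some $x_1\ge_Tx$. The extenders of $W_1$ extend those of $W$ above $\lambda$, so $\mu(\kappa)$ is unchanged.

The models $W[G]$ and $W[G{\restriction}\mu]$ are the corresponding Lévy collapse extensions of $W_1$. So the first case applies to $W_1$. Finally, $H\subseteq W\subseteq W_1$ by homogeneity. The intermediate model theorem shows that $W$ is generic over $H$ for a complete subalgebra of $\mathbb V$. ∎

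*Proof of Corollary 2.* Given $\eta$, choose $\kappa\in(\eta,\delta_0)$ inaccessible in $W$. Fact B and Lemma 3.1 give $\mu(\kappa)=\mu_0$.

The poset $\mathrm{Col}(\omega,\eta)$ absorbs $\mathrm{Col}(\omega,{<}\mu_0)$, and is absorbed by $\mathrm{Col}(\omega,{<}\kappa)$. By homogeneity,
$$\mathrm{HOD}^{W^{\mathrm{Col}(\omega,<\kappa)}}\subseteq\mathrm{HOD}^{W[g]}\subseteq\mathrm{HOD}^{W^{\mathrm{Col}(\omega,<\mu_0)}}.$$
By Theorem 1(1), both ends equal $H$.

By Theorem 1(4), $H$ is a ground of $W$ for a poset of size less than $\delta_0$. Let $W'$ be any such ground. For sufficiently large $\eta<\delta_0$, the model $W[g]$ is a $\mathrm{Col}(\omega,\eta)$-extension of $W'$. Hence $H=\mathrm{HOD}^{W[g]}\subseteq W'$. ∎
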